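\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zsp}{\mathcal{Z}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tri}{\mathrm{BlockTri}}

\title[The integral formula on Block-Cholesky spaces]
{A short proof of the integral formula on Block-Cholesky spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

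\begin{document}

\begin{abstract}
Conjugate priors for colored Gaussian graphical models are normalized by gamma-like integrals over linear sections of the positive definite cone. Chojecki, Graczyk, Ishi and Ko{\l}odziejek evaluated these integrals on all Block-Cholesky spaces. Their proof establishes the existence and uniqueness of a generalized Cholesky decomposition and then computes its Jacobian.

We prove their theorem without these steps, with the exact range of convergence and with no commutativity assumption. A single shear of the whole vector space preserves Lebesgue measure and turns the integrand, including the indicator function of the cone, into a product. The argument uses only elementary linear algebra, Tonelli's theorem, and the Gaussian and Euler integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gaussian graphical model prescribes which entries of a precision matrix vanish \citep{D72}. The colored Gaussian graphical models (CGGMs) of \citet{HL08} also prescribe which entries are equal. In both cases the parameter set is a cone $\Zsp\cap\Sym^+(p)$, where $\Zsp$ is a linear subspace of the real symmetric $p\times p$ matrices $\Sym(p)$, and $\Sym^+(p)$ is the set of positive definite ones.

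\subsection{Gamma-like integrals in Bayesian model selection}

For $s\in\R$ and $A\in\Sym^+(p)$, put
\begin{equation}\label{eq:I}
I(s,A)=\int_{\Zsp\cap\Sym^+(p)}(\det x)^s e^{-\tr(Ax)}\,\dd x .
\end{equation}
The conjugate prior of \citet{DY79} with hyperparameters $(\delta,D)$ has normalizing constant $I((\delta-2)/2,D/2)$. Up to a factor common to all models, the marginal likelihood of $n$ centered observations with scatter matrix $U$ is
\[
\frac{I\bigl((\delta+n-2)/2,(D+U)/2\bigr)}{I\bigl((\delta-2)/2,D/2\bigr)} .
\]
A closed form for \eqref{eq:I} therefore allows models to be compared exactly.

\subsection{Known formulas for normalizing constants}

For $\Zsp=\Sym(p)$, \eqref{eq:I} is the classical integral of \citet{In33} and \citet{Si35}; for decomposable graphs, see \citet{Ro00}. \citet{Is16} treated homogeneous cones and decomposable graphs together, using block matrix spaces with scalar diagonal blocks and induction on the number of blocks. Permutation-invariant models were handled by \citet{GIKM22} for complete graphs and by \citet{GIK22} for homogeneous graphs.

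\citet{CGIK26} introduced Block-Cholesky spaces (BC-spaces). Here the diagonal blocks may range over noncommutative Jordan algebras of matrices, and the blocks below a given diagonal block may be linked by linear relations. Their main theorem evaluates \eqref{eq:I} on every BC-space, and we know of no proof in this generality other than theirs. It has five steps \citep[Sections~8.2.2 and~8.2.3]{CGIK26}:
\begin{enumerate}
\item a block factorization of each point of the cone, by induction on the number of blocks;
\item a triangular factorization inside each diagonal Jordan algebra, by a second induction that uses the invariance of the algebra under triangular congruences;
\item the merging of these into a unique generalized Cholesky decomposition;
\item the computation of the determinant, the trace and the Jacobian in Cholesky coordinates;
\item a Gaussian integral followed by an Euler integral.
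\end{enumerate}

\subsection{Contribution of the paper}

We give a shorter proof of this theorem, stated below as Theorem~\ref{thm:main}. It keeps step (5) and replaces steps (1)--(4) by one substitution. Split $z\in\Zsp$ as $z=\Delta+B+B^\top$, where $\Delta$ is diagonal and $B$ is strictly lower triangular with respect to the Jordan frames of the diagonal blocks, and set
\begin{equation}\label{eq:idea}
\Phi(z)=z+B\Delta^{-1}B^\top=(\Delta+B)\Delta^{-1}(\Delta+B)^\top .
\end{equation}
By the first expression, $\Phi$ translates each column of $\Delta+B$ by a function of the earlier columns, so it preserves Lebesgue measure on $\Zsp$. By the second, $\Phi(z)$ has the same determinant and signature as $\Delta$.

The saving comes from substituting on the whole vector space. We never have to show that a given point of the cone can be factorized, or that a factorization is unique, and there is no Jacobian to compute. The only algebra required is to check that $\Phi$ maps $\Zsp$ to itself, which is done in Lemma~\ref{lem:closure}.

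The ingredients have precedents. Translating one diagonal block to pass to a Schur complement is a classical device, used for example by \citet[Section~3]{ULR18}. Recursive substitutions of this kind underlie the proofs of \citet{Is16} and \citet[Sections~3 and~4]{GIM17}, which are the closest in method to ours. The right-hand side of \eqref{eq:idea} is known in numerical analysis as the symmetric Gauss--Seidel preconditioner \citep{Sa03}. The operators in the proof of Lemma~\ref{lem:closure} are those of the Peirce decomposition \citep[Chapter~IV]{FK94}. What we add is the observation that the BC axioms directly allow all the translations to be made at once. No result of these works or of \citet{CGIK26} is assumed.

\subsection{Structure of the paper}

The definitions are recalled in Section~\ref{sec:prelim}, and the shear and the integral formula are stated in Section~\ref{sec:shear}. Section~\ref{sec:relations} contains two complements, on the Cholesky decomposition and on colored graphs, and Section~\ref{sec:conclusion} concludes. All proofs are in Section~\ref{sec:proofs}; the entire proof of the integral formula is Section~\ref{sec:mainproof}. Appendix~\ref{app:example} works out a noncommutative example.

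\section{Preliminaries}\label{sec:prelim}

The notions in this section are those of \citet[Section~4]{CGIK26}. Let $[n]=\{1,\dots,n\}$. Every subspace of $\R^{p\times p}$ carries the inner product $\tr(uv^\top)$, its norm $\|\cdot\|$, and the Lebesgue measure for which an orthonormal basis spans a cube of volume one. This is the measure in \eqref{eq:I}. A \textbf{projection} is a symmetric idempotent matrix.

\subsection{Block-Cholesky spaces}

Fix positive integers with $n_1+\dots+n_r=p$, and cut each $p\times p$ matrix into $r\times r$ blocks accordingly. Let $\tri(x)$ be $x$ with the blocks strictly above the diagonal set to zero. For a subspace $\Zsp\subset\Sym(p)$, let $M_i$ consist of the elements of $\Zsp$ supported on the block $(i,i)$. Let $L_i$ consist of those supported on the blocks $(j,i)$ and $(i,j)$ with $j>i$, so that $L_r=\{0\}$.

\begin{definition}
The subspace $\Zsp$ is a \textbf{BC-space} if
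\begin{enumerate}
\item[(Z0)] $I_p\in\Zsp$ and $\Zsp=\bigoplus_{i\in[r]}(M_i\oplus L_i)$;
\item[(Z1)] $\tri(x)\tri(x)^\top\in\Zsp$ whenever $x\in\Zsp$.
\end{enumerate}
\end{definition}

\subsection{Structure constants}

Let $\Zsp$ be a BC-space. By (Z0), the projection $e^{(i)}$ onto the $i$th group of coordinates lies in $M_i$. Fix a \textbf{Jordan frame} $c^{(i)}_1,\dots,c^{(i)}_{d_i}$ of each $M_i$. This is a family of nonzero, mutually orthogonal projections in $M_i$ with sum $e^{(i)}$, each of which is \textbf{primitive}, that is, not a sum of two nonzero projections in $M_i$. The frames and their orderings are arbitrary.

We number the pairs $(i,\alpha)$ lexicographically by $k\in[N]$, where $N=d_1+\dots+d_r$. If $k$ corresponds to $(i,\alpha)$, put
\[
c_k=c^{(i)}_\alpha,\qquad
\hh_k=\Bigl(\sum_{\beta>\alpha}c^{(i)}_\beta\Bigr)M_i\,c_k\oplus L_i\,c_k,\qquad
\mu_k=\operatorname{rank}c_k,\qquad m_k=\dim\hh_k .
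\]
The $c_k$ are mutually orthogonal and sum to $I_p$. With $c_{>k}=\sum_{j>k}c_j$, the definition of $\hh_k$ gives
\begin{equation}\label{eq:support}
b=c_{>k}\,b\,c_k\qquad(b\in\hh_k).
\end{equation}

Each $A\in\Sym^+(p)$ defines a second inner product $\langle u,v\rangle_A=\tr(Auv^\top)$ on $\R^{p\times p}$, with norm $\|\cdot\|_A$. Take a basis $f_1,\dots,f_{m_k}$ of $\hh_k$ that is orthonormal for $\tr(uv^\top)$. Let $\psi_k(A)$ and $\phi_k(A)$ be the Gram matrices, for $\langle\cdot,\cdot\rangle_A$, of
\[
(f_1,\dots,f_{m_k})\qquad\text{and}\qquad(c_k/\sqrt{\mu_k},f_1,\dots,f_{m_k}),
\]
respectively. If $m_k=0$, then $\det\psi_k(A)=1$ by convention.

\section{A volume-preserving shear and the gamma-like integral}\label{sec:shear}

Throughout this section, $\Zsp$ is a BC-space.

\subsection{Linear coordinates on \texorpdfstring{$\Zsp$}{Z}}

The axioms enter the argument through the following lemma.

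\begin{lemma}\label{lem:closure}
For every $k\in[N]$:
\begin{enumerate}
\item[(i)] $c_k\Zsp c_k=\R c_k$ and $c_{>k}\Zsp c_k=\hh_k$;
\item[(ii)] if $b\in\hh_k$, then $b+b^\top\in\Zsp$ and $bb^\top\in\Zsp$.
\end{enumerate}
\end{lemma}

Expanding $z=\sum_{j,k}c_jzc_k$ and using (i), we can write each $z\in\Zsp$ as
\begin{equation}\label{eq:coordinates}
z=\sum_{k\in[N]}(a_kc_k+b_k+b_k^\top),\qquad a_kc_k=c_kzc_k,\quad b_k=c_{>k}zc_k .
\end{equation}
We call $z_k=(a_k,b_k)\in\R\times\hh_k$ the \textbf{$k$th coordinate} of $z$. By (ii) and \eqref{eq:support}, every choice of coordinates occurs. The matrices $c_jzc_k$ are mutually orthogonal, so $\|z\|^2=\sum_k(\mu_ka_k^2+2\|b_k\|^2)$, and hence
\begin{equation}\label{eq:measure}
\dd z=\prod_{k\in[N]}\mu_k^{1/2}\,2^{m_k/2}\,\dd a_k\,\dd b_k .
\end{equation}

\subsection{The shear}

By Lemma~\ref{lem:closure}(ii), the formula
\[
\Phi(z)=z+\sum_{k\colon a_k\ne0}\frac{b_kb_k^\top}{a_k}
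\]
defines a Borel map from $\Zsp$ to $\Zsp$.

\begin{propo}\label{prop:shear}
The map $\Phi$ has the following properties.
\begin{enumerate}
\item[(i)] $\int_\Zsp f(x)\,\dd x=\int_\Zsp f(\Phi(z))\,\dd z$ for every Borel function $f\colon\Zsp\to[0,\infty]$.
\item[(ii)] Suppose that no $a_k$ vanishes. Then
\begin{equation}\label{eq:squares}
\Phi(z)=\sum_{k\in[N]}\frac{(a_kc_k+b_k)(a_kc_k+b_k)^\top}{a_k},
\qquad
\det\Phi(z)=\prod_{k\in[N]}a_k^{\mu_k},
\end{equation}
and $\Phi(z)$ is positive definite if and only if every $a_k$ is positive.
\end{enumerate}
\end{propo}

\subsection{Integral formula}

\begin{theorem}[{\citealp[Theorem~4.14]{CGIK26}}]\label{thm:main}
Let $\Zsp$ satisfy \textup{(Z0)} and \textup{(Z1)}, and let $s\in\R$ and $A\in\Sym^+(p)$. Then $I(s,A)$ is finite exactly when
\[
s>\max_{k\in[N]}\Bigl(-\frac{2+m_k}{2\mu_k}\Bigr).
\]
For such $s$, with $\nu_k=\mu_ks+(m_k+2)/2$,
\[
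I(s,A)=e^{-p_\Zsp s-q_\Zsp}\prod_{k\in[N]}\Gamma(\nu_k)
\Bigl(\frac{\det\phi_k(A)}{\det\psi_k(A)}\Bigr)^{-\nu_k}\bigl(\det\psi_k(A)\bigr)^{-1/2},
\]
where
\[
p_\Zsp=\sum_{k\in[N]}\mu_k\log\mu_k,\qquad
q_\Zsp=\frac12\sum_{k\in[N]}\bigl((m_k+1)\log\mu_k-m_k\log(2\pi)\bigr).
\]
\end{theorem}

\begin{example}[A shear in one variable]
\citet[Example~4.5]{CGIK26} consider the BC-space of matrices
\[
z=\left[\begin{array}{cc|cc}
a&0&\xi&\eta\\ 0&a&-\eta&\xi\\ \hline \xi&-\eta&t&w\\ \eta&\xi&w&t
\end{array}\right].
\]
Here $c_1=e^{(1)}$, and $c_2,c_3$ project onto the lines through $(0,0,1,\pm1)^\top$. Thus $a_1=a$, $a_2=t+w$, $a_3=t-w$, and $\dd z=4\sqrt2\,\dd a\,\dd\xi\,\dd\eta\,\dd a_2\,\dd a_3$. The shear replaces $t$ by $t+(\xi^2+\eta^2)/a$ and changes nothing else. After it, the determinant is $a^2a_2a_3$ and the trace is $2a+2(\xi^2+\eta^2)/a+a_2+a_3$. For $s>-1$ this gives
\[
I(s,I_4)=4\sqrt2\,\Gamma(s+1)^2\int_0^\infty a^{2s}e^{-2a}\,\frac{\pi a}{2}\,\dd a
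=\pi\,2^{-2s-1/2}\,\Gamma(2s+2)\,\Gamma(s+1)^2,
\]
which is the value found in their Example~4.15.
\end{example}

\section{Relations to the Cholesky decomposition and to colored graphs}\label{sec:relations}

The two results below are also due to \citet[Theorems~4.13 and~4.3(i)]{CGIK26}. Neither is used in our proof of Theorem~\ref{thm:main}.

\subsection{Generalized Cholesky decomposition}

On the set where all $a_k>0$, the shear is the Cholesky map $T\mapsto TT^\top$ in rescaled coordinates. The decomposition from which the original proof starts can therefore be recovered from it.

\begin{corol}\label{cor:cholesky}
Let $\Zsp$ be a BC-space. Each $x\in\Zsp\cap\Sym^+(p)$ equals $TT^\top$ for exactly one matrix $T=\sum_k(t_kc_k+h_k)$ with $t_k>0$ and $h_k\in\hh_k$.
\end{corol}

\subsection{Color Elimination-Regular graphs}

Let $G$ be a graph on $[p]$, and let $\mathcal C$ color its vertices and edges from two disjoint palettes. Write $\chi(v,v)$ for the color of a vertex and $\chi(v,w)$ for the color of an edge, and put $\chi(v,w)=0$ for distinct nonadjacent vertices. The model space $\Zsp_G^{\mathcal C}$ consists of the matrices $x$ such that $x_{vw}$ depends only on $\chi(v,w)$ and vanishes when $\chi(v,w)=0$.

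Order the vertex-color classes as $V_1,\dots,V_r$. For $v\in V_i$ and $w\in V_j$, let $V_{vw}=V_1\cup\dots\cup V_{\min(i,j)}$. For colors $\xi,\eta$, let $\omega_{vw}(\xi,\eta)$ count the $u\in V_{vw}$ with $\chi(v,u)=\xi$ and $\chi(u,w)=\eta$. The colored graph is \textbf{Color Elimination-Regular (CER)} if, for some ordering,
\begin{enumerate}
\item[(a)] the neighbors in $V_i\cup\dots\cup V_r$ of any $u\in V_i$ are pairwise adjacent;
\item[(b)] when $\chi(v,w)\neq0$, the number $\omega_{vw}(\xi,\eta)+\omega_{vw}(\eta,\xi)$ depends only on $\xi$, $\eta$ and $\chi(v,w)$.
\end{enumerate}

\begin{propo}\label{prop:cer}
Let $(G,\mathcal C)$ be a CER graph, with its vertices numbered class by class in such an ordering. Then $\Zsp_G^{\mathcal C}$ is a BC-space with $n_i=|V_i|$. In particular, Theorem~\ref{thm:main} gives the normalizing constants of the associated CGGM.
\end{propo}

\section{Conclusion}\label{sec:conclusion}

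The integral formula on BC-spaces follows from the closure properties in Lemma~\ref{lem:closure} and the translation invariance of Lebesgue measure. Elimination inside a diagonal block and elimination between blocks are performed by the same shear. For this reason, noncommutative diagonal blocks need no separate treatment.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:shear}}\label{sec:mainproof}

\begin{proof}[Proof of Lemma~\ref{lem:closure}]
Let $k$ correspond to $(i,\alpha)$, and write $c=c_k$, $e=e^{(i)}$ and $H=M_i\oplus L_i$. By (Z0), $H$ consists of the elements of $\Zsp$ supported on the blocks $(j,l)$ with $\min(j,l)=i$. For $x\in H$ we have $\tri(x)=xe$, so (Z1) gives
\begin{equation}\label{eq:xex}
xex\in\Zsp\qquad(x\in H).
\end{equation}
For $g\in M_i$ and $x\in H$, it follows that
\[
\Lambda_gx:=gx+xg=(x+g)e(x+g)-xex-geg\in\Zsp .
\]
Looking at supports, we see that $\Lambda_g$ maps $H$ into $H$ and $M_i$ into $M_i$.

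(i) The matrices $cxc$ and $c_{>k}xc$ involve only the blocks $(j,i)$ of $x$ with $j\ge i$. Hence (Z0) gives $c\Zsp c=cM_ic$ and $c_{>k}\Zsp c=c_{>k}Hc=\hh_k$.

For $x\in M_i$, the matrix $y=cxc=\frac12(\Lambda_c^2x-\Lambda_cx)$ lies in $M_i$, and so do its powers $y^{n+1}=\frac12\Lambda_yy^n$. The spectral projection $P$ of $y$ for a nonzero eigenvalue is a polynomial in $y$ without constant term. Therefore $P\in M_i$ and $cP=Pc=P$. Since $c=P+(c-P)$ is primitive, $P=c$. Thus $y\in\R c$.

(ii) Write $b=c_{>k}xc$ with $x\in H$, and put $g=\sum_{\beta\le\alpha}c^{(i)}_\beta\in M_i$. The first $i-1$ block rows of $x$ vanish, so $b=xc-gxc$. Since $gc=cg=c$,
\[
w:=b+b^\top=2\Lambda_cx-\Lambda_g\Lambda_cx\in H .
\]
By \eqref{eq:support}, $be=bc=b$ and $cb=b^2=0$. Hence
\[
wew=bb^\top+b^\top eb\qquad\text{and}\qquad b^\top eb=c(wew)c .
\]
Now $wew\in\Zsp$ by \eqref{eq:xex}, so $b^\top eb\in\R c$ by (i). Subtracting gives $bb^\top\in\Zsp$.
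\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shear}]
(i) If $k\le j$, then $b_jb_j^\top c_k=0$ by \eqref{eq:support}, so the $k$th coordinate of $b_jb_j^\top\in\Zsp$ is zero. In the coordinates \eqref{eq:coordinates}, therefore,
\begin{equation}\label{eq:triangular}
\Phi(z_1,\dots,z_N)=\bigl(z_1,\ z_2+\theta_2(z_1),\ \dots,\ z_N+\theta_N(z_1,\dots,z_{N-1})\bigr)
\end{equation}
for some Borel maps $\theta_k$. By Tonelli's theorem, we may integrate $f\circ\Phi$ over $z_N,z_{N-1},\dots,z_1$ in this order. The integration over $z_k$ removes $\theta_k$ by translation invariance.

(ii) The first identity in \eqref{eq:squares} follows by expanding the products, since $b_kc_k=b_k$. Put $E=\sum_kb_k/a_k$. Then $a_kc_k+b_k=a_k(I_p+E)c_k$, so that identity reads
\[
\Phi(z)=(I_p+E)\Bigl(\sum_ka_kc_k\Bigr)(I_p+E)^\top .
\]
For each $k$, the matrix $E$ maps the range of $c_k$ into that of $c_{>k}$. It is thus nilpotent, and $\det(I_p+E)=1$. Hence $\Phi(z)$ has the same determinant and signature as $\sum_ka_kc_k$.
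\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:shear}(i) to the integrand of \eqref{eq:I}, extended by zero to $\Zsp$, and discard the null set where some $a_k$ vanishes. By Proposition~\ref{prop:shear}(ii) and \eqref{eq:measure}, we have $I(s,A)=\prod_kF_k$, where
\[
F_k=\mu_k^{1/2}\,2^{m_k/2}\int_0^\infty a^{\mu_ks}\int_{\hh_k}\exp\Bigl(-\frac{\|ac_k+b\|_A^2}{a}\Bigr)\,\dd b\,\dd a\ \in(0,\infty].
\]

Fix $k$ and drop it from the notation. Write $c=c'+b'$, where $b'\in\hh$ and $c'$ is orthogonal to $\hh$ for $\langle\cdot,\cdot\rangle_A$. By \eqref{eq:support}, $c\notin\hh$, so $c'\ne0$. Replacing $c$ by $c'$ does not change the Gram determinant $\det\phi(A)$. Therefore
\[
\kappa:=\frac{\det\phi(A)}{\det\psi(A)}=\frac{\|c'\|_A^2}{\mu}>0,
\qquad
\|ac+b\|_A^2=\mu\kappa a^2+\|b+ab'\|_A^2 .
\]
The Gaussian integral over $\hh$ thus equals $e^{-\mu\kappa a}(\pi a)^{m/2}(\det\psi(A))^{-1/2}$, and
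\[
F=\mu^{1/2}(2\pi)^{m/2}\bigl(\det\psi(A)\bigr)^{-1/2}\int_0^\infty a^{\nu-1}e^{-\mu\kappa a}\,\dd a,
\qquad \nu=\mu s+\frac{m+2}{2}.
\]
This is finite if and only if $\nu>0$, and then
\[
F=(2\pi)^{m/2}\mu^{-\mu s-(m+1)/2}\;\Gamma(\nu)\,\kappa^{-\nu}\bigl(\det\psi(A)\bigr)^{-1/2}.
\]
Since every $F_k$ is positive, $I(s,A)$ is finite exactly when every $\nu_k$ is positive, which is the stated condition on $s$. The factors $(2\pi)^{m_k/2}\mu_k^{-\mu_ks-(m_k+1)/2}$ have product $e^{-p_\Zsp s-q_\Zsp}$, and the formula follows.
\end{proof}

\subsection{Proofs for Section~\ref{sec:relations}}

\begin{proof}[Proof of Corollary~\ref{cor:cholesky}]
By \eqref{eq:triangular}, $\Phi$ is a bijection of $\Zsp$, so $x=\Phi(z)$ for a unique $z$. Suppose that some $a_k$ vanishes. Take the least such $k$ and put $q=I_p-c_{>k}$. Since $qb_j=0$ and $a_jqc_j=0$ for $j\ge k$,
\[
qxq=\sum_{j<k}a_j^{-1}\,q(a_jc_j+b_j)(a_jc_j+b_j)^\top q .
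\]
This matrix has rank at most $\sum_{j<k}\mu_j<\operatorname{rank}q$, which is impossible for positive definite $x$. So no $a_k$ vanishes, and all are positive by Proposition~\ref{prop:shear}(ii).

For $T$ as in the statement, \eqref{eq:support} and \eqref{eq:squares} show that $TT^\top$ is the image under $\Phi$ of the point with coordinates $(t_k^2,t_kh_k)$. Hence $TT^\top=x$ if and only if $t_k=\sqrt{a_k}$ and $h_k=b_k/\sqrt{a_k}$ for all $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cer}]
We check (Z1) by the path count of \citet{CGIK26}, and then deduce (Z0) from it. Let $x\in\Zsp=\Zsp_G^{\mathcal C}$ take the value $x_\xi$ on the color $\xi$. The $(v,w)$ entry of $\tri(x)\tri(x)^\top$ is
\[
\sum_{u\in V_{vw}}x_{vu}x_{uw}
=\frac12\sum_{\xi,\eta}x_\xi x_\eta\bigl(\omega_{vw}(\xi,\eta)+\omega_{vw}(\eta,\xi)\bigr).
\]
If $\chi(v,w)=0$, a nonzero term on the left would give a common neighbor $u\in V_{vw}$ of $v$ and $w$, contrary to (a). Otherwise, the right-hand side depends only on $\chi(v,w)$, by (b). This proves (Z1).

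Each $e^{(i)}$ is the indicator matrix of a vertex color. It therefore lies in $\Zsp$, as does $I_p$. Polarizing (Z1) shows that the map
\[
\Theta x=\tri(x)\,e^{(i)}+e^{(i)}\,\tri(x)^\top
\]
preserves $\Zsp$. Let $x'$ be the part of $x$ on the block $(i,i)$, and let $x''$ be its part on the blocks $(j,i)$ and $(i,j)$ with $j>i$. Then $\Theta x=2x'+x''$ and $\Theta^2x=4x'+x''$. Hence $x'$ and $x''$ lie in $\Zsp$, which proves (Z0).
\end{proof}

\appendix

\section{A worked example: the full cone}\label{app:example}

Take $\Zsp=\Sym(p)$ with $r=1$, so that the only diagonal block is noncommutative when $p\ge2$. In terms of the matrix units $E_{jk}$, choose $c_k=E_{kk}$. Then $\hh_k$ is spanned by the $E_{jk}$ with $j>k$, and $\mu_k=1$, $m_k=p-k$.

Let $\Delta_k$ be the principal minor of $A$ on the indices $k,\dots,p$, with $\Delta_{p+1}=1$. Since $\langle E_{jk},E_{lk}\rangle_A=A_{jl}$, we have $\det\phi_k(A)=\Delta_k$ and $\det\psi_k(A)=\Delta_{k+1}$. For $2\le k\le p$, the total exponent of $\Delta_k$ in Theorem~\ref{thm:main} is $\nu_{k-1}-\frac12-\nu_k=0$. Hence, for $s>-1$,
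\[
I(s,A)=(2\pi)^{p(p-1)/4}\,(\det A)^{-s-(p+1)/2}\prod_{k=1}^p\Gamma\Bigl(s+1+\frac{p-k}{2}\Bigr).
\]
This is the Ingham--Siegel formula, with a factor $2^{p(p-1)/4}$ due to the normalization of $\dd x$.

\end{document}
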